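\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coroll}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathsf E}
\newcommand{\PP}{\mathsf P}
\newcommand{\LL}{\mathbb L_X}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\lx}{\underline x}
\newcommand{\ux}{\overline x}

\begin{document}

\title{\textbf{A short proof of the existence of threshold equilibria\\ for two-player nonzero-sum games of stopping}}
\author{Claude}
\date{Autonomous unpublished manuscript}
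\maketitle

\textbf{Abstract.} De Angelis, Ferrari and Moriarty proved that a class of nonzero-sum stopping games on linear diffusions has Nash equilibria of threshold type, whose thresholds solve a system of two equations. We give a short proof of this theorem under weaker assumptions. It rests on the solutions of the diffusion's discounted homogeneous equation which are tangent to a stopping cost. One sign rule for these solutions yields the thresholds, and optional sampling applied to one of them yields optimality. The same rule gives a short proof of the accompanying uniqueness theorem.

\medskip
\textbf{MSC2010 subject classification}: 91A05, 91A15, 60G40, 60J60.

\section{Introduction}

Two players observe a regular diffusion $X$ on an interval $\cI=(\lx,\ux)$ and play a \emph{Dynkin game} \cite{Dynkin}. Player $i$ selects a stopping time $\tau_i$ and wishes to minimise $\cJ_i$, where $r>0$ and
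\begin{align}
\cJ_1(\tau_1,\tau_2;x)&:=\EE_x\Big[e^{-r\tau_1}G_1(X_{\tau_1})\one_{\{\tau_1<\tau_2\}}+e^{-r\tau_2}L_1(X_{\tau_2})\one_{\{\tau_2\le\tau_1\}}\Big],\label{J1}\\
\cJ_2(\tau_1,\tau_2;x)&:=\EE_x\Big[e^{-r\tau_2}G_2(X_{\tau_2})\one_{\{\tau_2\le\tau_1\}}+e^{-r\tau_1}L_2(X_{\tau_1})\one_{\{\tau_1<\tau_2\}}\Big].\label{J2}
\end{align}
We take $L_i<G_i$, so that each player would like the other to end the game. A couple of strategies is of \emph{threshold type} if it equals $(\tau_1(a),\tau_2(b))$ for some $a<b$ in $\cI$, where
\begin{equation}\label{times}
\tau_1(a):=\inf\{t>0:X_t\le a\},\qquad \tau_2(b):=\inf\{t>0:X_t\ge b\}.
\end{equation}
The main theorem of De Angelis, Ferrari and Moriarty \cite[Theorem 3.2]{DFM} provides a Nash equilibrium of this type, together with equations for its thresholds. Our aim is to give it a simpler proof.

\subsection{Background and contribution}

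Nonzero-sum stopping games on diffusions were linked to free boundary problems by Bensoussan and Friedman \cite{BF}. There are now general existence theorems, both in stopping times \cite{HZ} and in randomised Markovian strategies \cite{CS}, but they do not deliver thresholds. Besides \cite{DFM}, threshold equilibria were constructed by Attard \cite{Attard}, who solves two coupled free boundary problems for an absorbed process, and by Martyr and Moriarty \cite{MM}. The latter authors reduce the game, through optimal stopping problems for subprocesses, to a deterministic generalised game whose utilities are slopes of secants. Their basic setting is Brownian motion killed outside $(0,1)$ with rewards continuous on $[0,1]$, and they do not need differentiability. Recently Hobson and Liu \cite{HL} solved a related game for skew Brownian motion, using Miranda's theorem and a verification theorem.

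The proof in \cite{DFM} runs as follows. The costs $G_i$ are represented by the resolvent of $X$, and this determines their global shape after the change of scale of Dayanik and Karatzas \cite{DK}. Each player's reply to a threshold is found as a point of tangency, and the implicit function theorem gives the continuity needed for a fixed point. Optimality of the replies comes from two auxiliary stopping problems, whose candidate value functions are pasted together and verified by the It\^o--Tanaka formula \cite[Appendices A.1, A.2 and A.4]{DFM}.

From \cite{DFM} we keep the plan of composing the two best replies, the tangency equations, and the estimate at a natural boundary in Lemma \ref{lem:tangent}(iii). The rest is replaced by two observations. Let $\LL$ be the generator of $X$, and let $T_i(z,\cdot)$ be the solution of $\LL u=ru$ which is tangent to $G_i$ at $z$.
\begin{enumerate}
\item[(a)] The derivative $\partial_zT_i(z,x)$ has the sign of $(x-z)(\LL-r)G_i(z)$. This local fact takes the place of the resolvent and of the global shape analysis. It is unaffected by reflection of the state space, so only one player has to be treated.
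\item[(b)] For a given starting point, a single function $T_i(z,\cdot)$ proves optimality among all stopping times. Thus no value function is pasted together, and It\^o's formula is only applied to solutions of $\LL u=ru$.
\end{enumerate}
The only existence principle we use is the intermediate value theorem, and no result from the theory of optimal stopping is invoked.

Both ingredients have a history in other stopping problems. The formula behind (a) is variation of constants, and the coefficients of $T_i$ are familiar from the work of Salminen \cite{Salminen} and, for zero-sum games, of Alvarez \cite{Alvarez}. For one player, verification by a harmonic function adapted to the starting point is the method of Beibel and Lerche \cite{BL} and of Christensen and Irle \cite{CI} (see also \cite[Section 4]{Christensen}). Our contribution is to show that these two devices suffice for the whole theorem.

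\subsection{Outline of main results}

Theorem \ref{thm:exist} contains \cite[Theorem 3.2]{DFM}. Several hypotheses of the latter are not needed, among them an integrability condition and the separation of the sets $\{(\LL-r)G_i>0\}$, $i=1,2$ (see Remark \ref{rem:compare}). That separation can be dropped was already shown in \cite{MM}, in the setting of that paper.

Section \ref{sec:setting} describes the game and the assumptions. The whole existence proof consists of Lemma \ref{lem:tangent} and Theorem \ref{thm:exist}. As complements we recover the uniqueness theorem of \cite{DFM} in Theorem \ref{thm:unique} and discuss other boundary behaviour in Section \ref{sec:other}.

\section{Setting}\label{sec:setting}

\subsection{The nonzero-sum Dynkin game}

We work on a filtered probability space satisfying the usual conditions and write $\cT$ for its stopping times with values in $[0,\infty]$. Any expression $e^{-r\tau}f(X_\tau)$ is read as zero on $\{\tau=\infty\}$.

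\begin{definition}
A couple $(\tau_1,\tau_2)\in\cT\times\cT$ is a Nash equilibrium if, for every $x\in\cI$ and $\rho\in\cT$,
\[
\cJ_1(\tau_1,\tau_2;x)\le\cJ_1(\rho,\tau_2;x)\quad\text{and}\quad \cJ_2(\tau_1,\tau_2;x)\le\cJ_2(\tau_1,\rho;x).
\]
\end{definition}

\subsection{The underlying diffusion}

Under $\PP_x$ the process $X$ is a weak solution of
\[
dX_t=\mu(X_t)\,dt+\sigma(X_t)\,dB_t,\qquad X_0=x,
\]
where $\mu$ and $\sigma$ are continuous and $\sigma^2>0$ on $\cI$. In particular $\tau_1(a)=0$ a.s.\ if $x\le a$, and $\tau_2(b)=0$ a.s.\ if $x\ge b$. Until Section \ref{sec:other} both endpoints of $\cI$ are natural, as in \cite[Theorem 3.2]{DFM}, so that $X$ never leaves $\cI$.

With scale density $S'(x):=\exp(-\int^x2\mu/\sigma^2)$ and speed density $m':=2/(\sigma^2S')$, the generator $\LL f:=\frac12\sigma^2f''+\mu f'$ satisfies
\begin{equation}\label{gen}
(f'/S')'=m'\,\LL f,\qquad f\in C^2(\cI).
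\end{equation}
We call $u\in C^2(\cI)$ \emph{harmonic} if $\LL u=ru$. The following facts are standard \cite[Ch.~II, nos.~10--11]{BS}. The harmonic functions are spanned by two positive functions, $\psi$ strictly increasing and $\phi$ strictly decreasing. The Wronskian $W:=(\psi'\phi-\psi\phi')/S'$ is a positive constant. At natural endpoints $\psi(\lx+)=\phi(\ux-)=0$, so that $F:=\psi/\phi$ is an increasing bijection from $\cI$ onto $(0,\infty)$. Moreover $\phi'/S'\to-\infty$ at $\lx$ and $\psi'/S'\to+\infty$ at $\ux$, which by \eqref{gen} means that
\begin{equation}\label{natural}
\int_{\lx}^x\phi(z)m'(z)\,dz=\int_x^{\ux}\psi(z)m'(z)\,dz=\infty,\qquad x\in\cI.
\end{equation}

We need one form of optional sampling. If $u$ is harmonic, $\theta\in\cT$, and the process $u(X_{t\wedge\theta})$ is bounded above by a constant, then
\begin{equation}\label{sampling}
u(x)\le\EE_x\big[e^{-r\theta}u(X_\theta)\big].
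\end{equation}
Indeed $M_t:=e^{-r(t\wedge\theta)}u(X_{t\wedge\theta})$ is a local martingale by It\^o's formula. It is bounded above, and $\limsup_{t\to\infty}M_t\le0$ on $\{\theta=\infty\}$. Fatou's lemma along a localising sequence gives \eqref{sampling}. If $u(X_{t\wedge\theta})$ is also bounded below we may apply this to $-u$, and equality holds.

\subsection{Sufficient conditions on the stopping costs and notation}

When we say that one quantity \emph{has the sign of} another, we mean that they are both positive, both negative or both zero.

\begin{ass}\label{ass:costs}
\leavevmode
\begin{itemize}
\item[(i)] For $i=1,2$ we have $G_i\in C^2(\cI)$, $L_i\in C(\cI)$ and $L_i<G_i$.
\item[(ii)] Set $g_i:=(\LL-r)G_i$. There are $\hat x_1,\hat x_2\in\cI$ such that $g_1(x)$ has the sign of $\hat x_1-x$ and $g_2(x)$ has the sign of $x-\hat x_2$. Also $\liminf_{x\to\lx}g_1(x)>0$ and $\liminf_{x\to\ux}g_2(x)>0$.
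\item[(iii)] $\lim_{x\to\lx}(G_1/\phi)(x)=0$ and $\lim_{x\to\ux}(G_2/\psi)(x)=0$.
\item[(iv)] $\liminf_{x\to\ux}(L_1/\psi)(x)>-\infty$.
\end{itemize}
\end{ass}

By (iii), $|G_1|/\phi$ is bounded on each $(\lx,b]$ and $|G_2|/\psi$ on each $[a,\ux)$. Hence \eqref{sampling}, with $u=-\phi$ or $u=-\psi$, shows that every reply to a threshold strategy has a finite payoff.

\begin{remark}\label{rem:compare}
Assumption 2.6 of \cite{DFM} consists of (i)--(iv) and the following further conditions:
\begin{itemize}
\item $\hat x_1<\hat x_2$;
\item $\EE_x\int_0^\infty e^{-rt}|g_i(X_t)|\,dt<\infty$ for $i=1,2$ and $x\in\cI$;
\item counterparts of the limits in (ii) and (iii) at the opposite endpoints;
\item boundedness of $|L_i|/\phi$ near $\lx$ and of $|L_i|/\psi$ near $\ux$, for $i=1,2$.
\end{itemize}
None of these is used in the proof of Theorem \ref{thm:exist}.
\end{remark}

In order to state the results in their original form we set $\hat H:=(H/\phi)\circ F^{-1}$ for a function $H$ on $\cI$, $\hat y_i:=F(\hat x_i)$, and
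\begin{equation}\label{defL}
\cL_i(y,\zeta):=\hat G_i(y)-\hat L_i(\zeta)-\hat G_i'(y)(y-\zeta),\qquad y,\zeta>0.
\end{equation}

\section{Construction of Nash equilibria}\label{sec:construction}

\subsection{The case of natural boundaries}

The harmonic function with the same value and slope as $G_i$ at $z\in\cI$ is
\begin{equation}\label{defT}
T_i(z,\cdot):=\alpha_i(z)\psi+\beta_i(z)\phi,\qquad
\alpha_i:=\frac{G_i'\phi-G_i\phi'}{WS'},\quad \beta_i:=\frac{G_i\psi'-G_i'\psi}{WS'}.
\end{equation}
Differentiating with the help of \eqref{gen} we find
\begin{equation}\label{variation}
\alpha_i'=W^{-1}g_i\,\phi\,m',\qquad \beta_i'=-W^{-1}g_i\,\psi\,m'.
\end{equation}
The transformation $H\mapsto\hat H$ turns $T_i(z,\cdot)$ into the line $y\mapsto\alpha_i(z)y+\beta_i(z)$, which is tangent to $\hat G_i$ at $F(z)$. Thus $\alpha_i=\hat G_i'\circ F$ and
\begin{equation}\label{dictionary}
\phi(x)\,\cL_i\big(F(z),F(x)\big)=T_i(z,x)-L_i(x).
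\end{equation}

\begin{lemma}\label{lem:tangent}
Under Assumption \ref{ass:costs}(i)--(iii):
\begin{itemize}
\item[(i)] $\partial_zT_1(z,x)$ has the sign of $(\hat x_1-z)(x-z)$;
\item[(ii)] if $z\le\hat x_1$, then $T_1(z,\cdot)\le G_1$ on $(\lx,\hat x_1]$ and $T_1(z,\cdot)\le\alpha_1(z)\psi$ on $\cI$;
\item[(iii)] $\alpha_1(z)\to-\infty$ as $z\to\lx$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) holds because, by \eqref{variation},
\[
\partial_zT_1(z,x)=W^{-1}m'(z)\phi(z)\phi(x)\,g_1(z)\big(F(x)-F(z)\big).
\]
For $x,z\le\hat x_1$ it follows that $T_1(z,x)\le T_1(x,x)=G_1(x)$. Dividing by $\phi(x)$ and letting $x\to\lx$ gives $\beta_1(z)\le0$, which proves (ii). Part (iii) follows on integrating \eqref{variation} and using \eqref{natural}, since $g_1$ exceeds a positive constant near $\lx$.
\end{proof}

\begin{theorem}[\textbf{Existence of an equilibrium}]\label{thm:exist}
Under Assumption \ref{ass:costs} the system
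\begin{equation}\label{system}
\cL_1(y_1,y_2)=0,\qquad \cL_2(y_2,y_1)=0,\qquad 0<y_1<y_2,
\end{equation}
has a solution. Every solution $(y_1^*,y_2^*)$ lies in $(0,\hat y_1)\times(\hat y_2,\infty)$ and, with $x_i^*:=F^{-1}(y_i^*)$, the couple $(\tau_1(x_1^*),\tau_2(x_2^*))$ is a Nash equilibrium.
\end{theorem}

\begin{proof}
\emph{Step 1 (Player 1's threshold).} Fix $b\in\cI$. By Lemma \ref{lem:tangent}, the function $z\mapsto T_1(z,b)$ increases strictly from $-\infty$ on $(\lx,b\wedge\hat x_1]$. On $[b\wedge\hat x_1,b]$ it decreases to $T_1(b,b)=G_1(b)>L_1(b)$. So there is a unique point $R_1(b)\in(\lx,b\wedge\hat x_1)$ such that
\begin{equation}\label{sign1}
T_1(z,b)-L_1(b)\quad\text{has the sign of}\quad z-R_1(b),\qquad z\le b.
\end{equation}
If $z<R_1(b)<z'<b$, the strict inequalities $T_1(z,b)<L_1(b)<T_1(z',b)$ survive a small change of $b$. Hence $R_1$ is continuous.

\medskip
\noindent\emph{Step 2 (Player 1's best reply).} Let $a:=R_1(b)$. We show that $\tau_1(a)$ is a best reply to $\tau_2(b)$ from every starting point $x$. If $x\ge b$ all replies cost $L_1(x)$. So let $x<b$ and consider the harmonic function
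\[
u:=T_1(x\wedge a,\,\cdot\,).
\]
We claim that
\begin{equation}\label{minorant}
u(b)\le L_1(b)\qquad\text{and}\qquad u\le G_1\ \text{ on }(\lx,b].
\end{equation}
The first inequality follows from \eqref{sign1}. The second therefore holds at $b$, and it holds on $(\lx,\hat x_1]$ by Lemma \ref{lem:tangent}(ii). If it failed in between, $G_1-u$ would have a negative local minimum in $(\hat x_1,b)$. At that point we would have $g_1=(\LL-r)(G_1-u)>0$, contrary to Assumption \ref{ass:costs}(ii).

Let $\rho\in\cT$ and $\theta:=\rho\wedge\tau_2(b)$. By Lemma \ref{lem:tangent}(ii), $u$ is bounded above on $(\lx,b]$. Hence \eqref{sampling} and \eqref{minorant} give
\begin{equation}\label{verify}
u(x)\le\EE_x\big[e^{-r\theta}u(X_\theta)\big]\le\cJ_1(\rho,\tau_2(b);x).
\end{equation}
For $\rho=\tau_1(a)$ both are equalities. Indeed, if $x\le a$ then $\rho=0$ and $u(x)=G_1(x)$. If $x>a$ then $X$ stays in $[a,b]$ until $\theta$, while $u(a)=G_1(a)$ and $u(b)=L_1(b)$.

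\medskip
\noindent\emph{Step 3 (Player 2's best reply).} Replace $X$ by $-X$ and exchange the players. This exchanges the roles of $\psi$ and $\phi$ and preserves parts (i)--(iii) of Assumption \ref{ass:costs}, the only ones used so far. Step 1 therefore gives a continuous function $R_2:\cI\to\cI$, with $R_2(a)>a\vee\hat x_2$, such that
\begin{equation}\label{sign2}
T_2(z,a)-L_2(a)\quad\text{has the sign of}\quad R_2(a)-z,\qquad z\ge a.
\end{equation}
By Step 2, $\tau_2(R_2(a))$ is a best reply to $\tau_1(a)$ if player 2 pays $L_2$ at a tie. Paying $G_2$ instead, as in \eqref{J2}, makes no reply cheaper. It leaves the cost of $\tau_2(R_2(a))$ unchanged, because this time never equals $\tau_1(a)$ when finite. So $\tau_2(R_2(a))$ is a best reply in the actual game.

\medskip
\noindent\emph{Step 4 (A fixed point).} By \eqref{dictionary}, \eqref{sign1} and \eqref{sign2}, the couple $(F(a),F(b))$ solves \eqref{system} if and only if
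\begin{equation}\label{fixed}
a=R_1(b)\quad\text{and}\quad b=R_2(a).
\end{equation}
In that case $a<\hat x_1$ and $b>\hat x_2$, and $(\tau_1(a),\tau_2(b))$ is a Nash equilibrium by Steps 2 and 3.

It remains to solve \eqref{fixed}. By Assumption \ref{ass:costs}(iv) there is a constant $C$ with $L_1\ge-C\psi$ on $[\hat x_2,\ux)$. For $b\ge\hat x_2$, Lemma \ref{lem:tangent}(ii) then gives
\[
-C\psi(b)\le L_1(b)=T_1(R_1(b),b)\le\alpha_1(R_1(b))\,\psi(b).
\]
By Lemma \ref{lem:tangent}(iii) there is thus $c\in(\lx,\hat x_1)$ such that $R_1\ge c$ on $[\hat x_2,\ux)$. The continuous function $R_1\circ R_2$ maps $[c,\hat x_1]$ into itself, so it has a fixed point $a$ by the intermediate value theorem. Taking $b:=R_2(a)$ completes the proof.
\end{proof}

There are no other equilibria of threshold type (cf.\ \cite[Corollary 3.3]{DFM}).

\begin{coroll}\label{cor:iff}
Let Assumption \ref{ass:costs} hold and let $a<b$. Then $(\tau_1(a),\tau_2(b))$ is a Nash equilibrium if and only if $(F(a),F(b))$ solves \eqref{system}.
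\end{coroll}

\begin{proof}
Only necessity is left to prove. In an equilibrium, $\tau_1(a)$ and $\tau_1(R_1(b))$ are both best replies to $\tau_2(b)$, so their payoffs agree for all $x$. For $x$ strictly between $a$ and $R_1(b)$, one of these payoffs is $G_1$. The other is harmonic there, by the equality case of \eqref{sampling}. Since $g_1$ has only one zero, $a=R_1(b)$. In the same way $b=R_2(a)$.
\end{proof}

The next result contains \cite[Theorem 3.8]{DFM}. Conditions (i) and (iii) below are among the hypotheses of that theorem. It also assumes that $\hat L_2(0+)=0$ and that $\hat L_2$ is strictly concave up to a stationary point lying beyond $\hat y_1$, which implies (ii).

\begin{theorem}[\textbf{Uniqueness of the equilibrium}]\label{thm:unique}
Let Assumption \ref{ass:costs} hold with $\hat x_1<\hat x_2$, and suppose that
\begin{itemize}
\item[(i)] $L_1\in C^2(\cI)$ and $(\LL-r)L_1(x)$ has the sign of $\check x-x$, for some $\check x\in\cI$;
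\item[(ii)] $\hat L_2$ is positive and strictly increasing on $(0,\hat y_1)$;
\item[(iii)] $\hat G_1'(y_1^\infty)<\hat L_1'(y_2^\infty)$, where $y_2^\infty>\hat y_2$ solves $\hat G_2(y)=y\hat G_2'(y)$ and $y_1^\infty<\hat y_1$ solves $\cL_1(y,y_2^\infty)=0$.
\end{itemize}
Then \eqref{system} has exactly one solution, and the game has exactly one equilibrium of threshold type.
\end{theorem}

\begin{proof}
Put $b_\infty:=F^{-1}(y_2^\infty)$, so that $\beta_2(b_\infty)=0$ and $y_1^\infty=F(R_1(b_\infty))$. By Corollary \ref{cor:iff} it suffices to rule out two solutions $(a,b)$ and $(a',b')$ of \eqref{fixed} with $a<a'$.

\medskip
\noindent\emph{Step 1 (The order of player 2's thresholds).} The reflected form of Lemma \ref{lem:tangent}(ii) gives $\alpha_2(b)\le0$. Hence $T_2(b,\cdot)/\phi=\alpha_2(b)F+\beta_2(b)$ is non-increasing and at most $\beta_2(b)$. It equals $L_2/\phi$ at $a$, so (ii) implies $\beta_2(b)>0$ and $T_2(b,a')<L_2(a')$. By \eqref{variation}, $\beta_2$ decreases on $[\hat x_2,\ux)$, and the first inequality yields $b<b_\infty$. Since $a'<\hat x_1<b$, the second and \eqref{sign2} yield $b'<b$.

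\medskip
\noindent\emph{Step 2 (A contradiction for player 1).} Suppose that $p<q$ and $R_1(q)<R_1(p)$. We claim that
\begin{equation}\label{claim}
f:=\big(L_1-T_1(R_1(q),\cdot)\big)/\phi\quad\text{satisfies}\quad f'<0\ \text{ on }[q,\ux).
\end{equation}
We have $f(R_1(q))<0$ and, by \eqref{sign1}, $f(p)>0=f(q)$. So $f'$ is positive at some point of $(R_1(q),p)$ and negative at some point of $(p,q)$. By (i), and \eqref{variation} with $L_1$ in place of $G_i$, the function
\[
f'/F'=\hat L_1'\circ F-\alpha_1(R_1(q))
\]
increases up to $\check x$ and decreases afterwards. Having passed from positive to negative it must stay negative, which proves \eqref{claim}.

Take first $(p,q)=(b',b)$. Then $f(b_\infty)<0$, which by \eqref{sign1} means that $R_1(b_\infty)<R_1(b)$. We may therefore take $(p,q)=(b,b_\infty)$. Now \eqref{claim} at $b_\infty$ reads $\hat L_1'(y_2^\infty)<\hat G_1'(y_1^\infty)$, contradicting (iii).
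\end{proof}

\subsection{The case of an entrance or an exit boundary}\label{sec:other}

The existence proof also gives Propositions 3.10 and 3.14 of \cite{DFM}. When $X$ can reach $\lx$, all strategies are capped at the time $\sigma_\cI$ at which it does so, and nothing is paid if the game lasts until then.

\begin{prop}
Let $\ux$ be natural. Theorem \ref{thm:exist} remains true in each of the following cases:
\begin{itemize}
\item[(a)] $\lx$ is entrance-not-exit and $\hat G_1'(0+)=-\infty$;
\item[(b)] $\lx$ is exit-not-entrance, and the limit of $G_1/\phi$ in Assumption \ref{ass:costs}(iii) is allowed to be any number in $(-\infty,0]$.
\end{itemize}
\end{prop}

\begin{proof}
The type of $\lx$ was used only for $F(\lx+)=0$, for Lemma \ref{lem:tangent}(iii), and for \eqref{sampling}. The boundary values quoted below are in \cite[Ch.~II, no.~10]{BS}.

In case (a), $\phi(\lx+)=\infty$ gives $F(\lx+)=0$. Lemma \ref{lem:tangent}(iii) is now the hypothesis, and \eqref{sampling} is unchanged because $X$ never leaves $\cI$.

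In case (b), we still have $\psi(\lx+)=0$ and \eqref{natural}. The proof of $\beta_1\le0$ only needs the limit of $G_1/\phi$ to be non-positive, so Lemma \ref{lem:tangent} holds. Whenever \eqref{sampling} is used with a time $\theta$ which may equal $\sigma_\cI$, the function $u$ is at most a multiple of $\psi$. Then $\limsup_{x\to\lx}u(x)\le0$, and Fatou's lemma gives \eqref{sampling} with the value zero on $\{\theta=\sigma_\cI\}$.
\end{proof}

For the remaining cases at such boundaries, where a player may never stop or the equilibrium may take another form, we refer to \cite[Sections 3.2 and 3.3]{DFM}.

\end{document}
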